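\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\lb}{\bar\lambda}
\newcommand{\tm}{\tilde\mu}
\newcommand{\Et}{E_{\rm top}}
\begin{document}

\title{Exact stationary state of a self-organized critical network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the fitness model of network rewiring introduced by Bianconi and Marsili, in the limit of large size and for any strength of dissipation. Starting from the microscopic rules, we prove convergence to an explicit stationary state and establish the critical exponents predicted for weak dissipation. When very stable nodes are frequent, the solution departs from the earlier picture. Dissipation cuts off neither degrees nor avalanches, which cross over to new power laws, and the hubs become strongly interconnected. The threshold at which the mean degree diverges does not depend on dissipation.
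\end{abstract}
\maketitle

Many networks are reshaped by their own failures. When a router is congested or a bank defaults, its partners turn to other nodes, which may fail in their turn. Such feedback between structure and dynamics can lead to self-organized criticality \cite{BM,Rho,Fronczak,Garlaschelli}. It is hard to analyze, because the graph on which an avalanche spreads was built by the previous ones. Rigorous results are few, the mean field forest fire being a notable case \cite{RT}.

A basic model of this feedback was proposed by Bianconi and Marsili \cite{BM}, building on interacting Polya urns \cite{Polya}. They found the degree distribution in the absence of dissipation, inserted it in a branching equation, and obtained the avalanche exponents from a scaling hypothesis. Dissipation was taken to supply only a cutoff. Related branching calculations describe sandpiles on a fixed scale-free graph \cite{Goh}, where a power law tail was recently shown to survive dissipation \cite{Fiagbe}. There the hubs are given in advance. In the model of Ref.~\cite{BM} dissipation destroys links, so one must first find out whether hubs survive.

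Here we solve this model at finite dissipation. In a large network the two ends of a link move independently, each like a particle in Bouchaud's trap model \cite{Bouchaud} which may be killed when it jumps. A link whose ends both lie in deep traps is therefore sheltered from dissipation. These links turn out to control the tails of the stationary state.

The network has $N$ nodes and is initially empty. Each node has a fitness $f\in(0,1)$. We work with $g=1-f$, drawn independently from a law $\rho$. A new link has one end on a uniformly chosen node, while its other end is {\em loose}. A loose end is placed on a node chosen uniformly among those that create no loop or double link. We call this a {\em test}, and the tested node topples with probability $g$. When it does, with probability $\lambda\in(0,1)$ all its links are deleted, and with probability $\lb=1-\lambda$ all the ends it holds become loose. The incoming link is included in both cases, and the node draws a new $g$. Loose ends are placed one at a time, in any order that depends only on the past. When none is left, the next link is added. The size $S$ of an avalanche is its number of topplings, conditioned to be positive. As in Ref.~\cite{BM}, the main example is
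\begin{equation}
\rho(dg)=b\,g^{b-1}dg .
\label{pow}
\end{equation}
We observe the network just before link number $\lfloor nN\rfloor$ is added. The stationary state is the limit $N\to\infty$, in probability, followed by $n\to\infty$. We write $K$ for the degree of a random node and $\avg{\phi}_m=\int\phi\,dm$. The sign $\simeq$ means that a ratio tends to one.

We prove the following results.

{\em i)} For every $\rho$ with $1/\bar u\equiv\avg{1/g}_\rho<\infty$ and every $\lambda$, the laws of $K$ and $S$ converge to those given by Eqs.~(\ref{XY})--(\ref{chi}) below. In the case of Eq.~(\ref{pow}), to which the remaining results refer, the condition is $b>1$, and $\bar u=1-1/b$.

{\em ii)} Whatever the value of $\lambda$, the mean degree stays bounded as $n\to\infty$ if and only if $b>3/2$. It is of order $n^{3-2b}$ for $1<b<3/2$ and of order $n$ for $b<1$.

{\em iii)} For $1<b<2$ and every $\lambda$ there is no cutoff. With $B=2\Gamma(b)/(2-b)$, as $k,s\to\infty$,
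\begin{align}
P(K>k)&\simeq\Gamma(b)\left(\frac{\lambda k}{B}\right)^{-(b-1)/(2-b)},
\label{tailK}\\
P(S>s)&\simeq\frac{\lb}{\lambda}\,\Gamma(b+1)\left(\frac{\lambda^2s}{\bar uB}\right)^{-b/(2-b)} .
\label{tailS}
\end{align}
For $3/2<b<2$ the network is correlated: among the ends held by nodes of degree above $k$, the fraction leading to another such node is bounded away from zero as $k\to\infty$. For $b>2$ both tails decay at least exponentially.

{\em iv)} Let $b>1$, $b\ne2$ and $\beta=\min(b,2)$. As $\lambda\to0$, $\lambda s_cP(S>s_cx)$ tends to a function $\Phi(x)$ at its continuity points. Here $s_c\propto\lambda^{-\sigma}$, and $\Phi(x)\simeq x^{1-\tau}/\Gamma(2-\tau)$ for $x\to0$, with
\begin{equation}
\tau=1+1/\beta,\qquad \sigma=\beta/(\beta-1).
\label{exps}
\end{equation}
For $b<2$, $\Phi$ is determined by Eq.~(\ref{Psi}) and does not decay faster than every power. The degree distribution then crosses over to Eq.~(\ref{tailK}) at $k_c\propto\lambda^{-1/(b-1)}$, according to Eq.~(\ref{cross}).

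The exponents (\ref{exps}) were predicted in Ref.~\cite{BM} for $b>3/2$, and the special role of $b=3/2$ was noticed there. That work also expected a degree cutoff of order $1/\lambda$, a rapidly decaying $\Phi$, an uncorrelated network, and a phase of finite mean degree at large $\lambda$ when $b<3/2$. For the fitness model with $b<2$, results {\em ii)--iv)} replace these four predictions.

We begin by writing the equations of the infinite network, which we shall then derive from the dynamics. Let the tests occur at the times of a Poisson process of rate $N$, so that each node is tested at unit rate. The law $\pi_t$ of $g$ solves $\partial_t\pi_t=-g\pi_t+u(t)\rho$, with $u(t)=\avg{g}_{\pi_t}$. Thus
\begin{equation}
\pi_t=e^{-gt}\omega_t\,\rho,\qquad \omega_t(g)=1+\int_0^tu(r)e^{gr}dr .
\label{pi}
\end{equation}
The density $d\pi_t/d\rho$ evolves under the operator $\phi\mapsto\avg{g\phi}_\rho-g\phi$. This is symmetric in $L^2(g\rho)$, with quadratic form $-{\rm Var}_\rho(g\phi)\le0$. Since $u(t)$ is the scalar product of the density with its initial value $1$, we have $u'\le0$.

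Put $c(t)=1/[1-\lb u(t)]$. Summing over the topplings which a loose end may cause before it settles, we find that it settles with the defective law $c(t)(1-g)\pi_t$. The law of a single end then obeys
\begin{equation}
\partial_t\mu=-g\mu+\lb\avg{g}_\mu\,c(t)(1-g)\pi_t .
\label{end}
\end{equation}
The end jumps at rate $g$, and each jump kills it with probability $\lambda c(t)$. For a link born at time $r$, let $\mu_{rt}$ and $\tm_{rt}$ be the solutions starting from $\pi_r$ and $c(r)(1-g)\pi_r$. Call their masses $X(r,t)$ and $Y(r,t)$. If links are added at rate $Na(t)$, the density of oriented links with given values of $g$ at the two ends is
\begin{equation}
M_t=\int_0^ta(r)\,m_{rt}\,dr,\qquad m_{rt}=\mu_{rt}\otimes\tm_{rt}+\tm_{rt}\otimes\mu_{rt}.
\label{M}
\end{equation}
Every test places either a new end or a released one, so
\begin{equation}
a(t)=1-\lb u(t)-\lb\int_0^ta(r)J(r,t)\,dr,\qquad J(r,t)=\avg{g\otimes1}_{m_{rt}} .
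\label{a}
\end{equation}
This linear Volterra equation has a smooth kernel, hence a unique solution. We set $A(t)=\int_0^ta$.

Call the two ends of a link partners. The partner of the end being placed at time $t$ has the law
\begin{equation}
\nu_t=c(t)\Big[a(t)\pi_t+\lb\int g'M_t(dg',\cdot)\Big],
\label{nu}
\end{equation}
whose mass is one by Eq.~(\ref{a}). Let $W_{rt}(g)$ be the probability that an end obeying Eq.~(\ref{end}), and located at $g$ at time $r$, survives until $t$. Put $V(r,t)=\avg{W_{rt}}_{\nu_r}$. Differentiating Eq.~(\ref{M}), we see that $M_t$ decays at rate $g$ in its first variable, follows Eq.~(\ref{end}) in its second, and has the source $(1-g)\pi_t\otimes\nu_t+a\pi_t\otimes\tm_{tt}$. Therefore
\begin{equation}
\avg{\phi\otimes1}_{M_t}=\int_0^t\big\langle\phi\,e^{-g(t-r)}[(1-g)V(r,t)+a(r)Y(r,t)]\big\rangle_{\pi_r}dr .
\label{node}
\end{equation}

These equations make sense only if $a(t)>0$, which means that the network never becomes supercritical. To prove this, call a signed measure $\delta$ on $(0,1)$ {\em descending} if it is nonnegative below some $g_*\in[0,1]$ and nonpositive above it. Then $(g-g_*)\delta\le0$, which gives
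\begin{equation}
\avg{1}_\delta\ge0\ \Rightarrow\ \avg{g}_\delta\le\avg{1}_\delta,\qquad
\avg{1}_\delta<0\ \Rightarrow\ \avg{g}_\delta<0 .
\label{desc}
\end{equation}
We have $a(0)>0$. Suppose that $a$ has a first zero. Up to that time $\nu_r\ge0$, so both $V(r,t)$ and $Y(r,t)$ decrease with $t$. Write each as its value at $t=r$ minus the integral of its loss rate, and insert Eq.~(\ref{node}), with $\phi=g$, in Eq.~(\ref{a}). We find that $\xi=a$ solves
\begin{equation}
\xi(t)+\lb\int_0^tY(r,r)\avg{ge^{-gt}\omega_r}_\rho\,\xi(r)\,dr=H(t).
\label{resp}
\end{equation}
The forcing $H$ is the constant $\lambda$ plus a positive superposition of functions $1_{t\ge t'}\avg{e^{-gt}F_t}_\rho$ of three kinds:
\[
F_t=g\omega_{r_0},\qquad F_t=g(1-g)\omega_{r_0},\qquad F_t=(1-g)\Big(\omega_t-g\int_0^t\omega_r\,dr\Big).
\]
Here $r_0\le t'$ in the first two, and $t'=0$ in the third. By linearity we may treat each forcing separately.

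For the constant, differentiation gives $\xi'\ge-\xi$ as long as $\xi$ has been nonnegative. Hence $\xi\ge\lambda e^{-t}$. For the others, $\xi$ vanishes before $t'$, is positive at $t'$, and afterwards is the mass of
\[
\delta_t=e^{-gt}\Big[F_t-\lb g\int_{t'}^tY(r,r)\xi(r)\omega_r\,dr\Big]\rho .
\]
As long as $\xi\ge0$, this measure is descending. In the first two cases, divide the bracket by $g\omega_{r_0}$ and use that $\omega_r/\omega_{r_0}$ increases with $g$ for $r\ge r_0$. The latter holds because $e^{-gv}\omega_{r_0}$ decreases with $g$ for $v\ge r_0$. In the third case, divide by $1-g$ and use that
\[
\partial_t\Big(\omega_t-g\int_0^t\omega_r\,dr\Big)=u(0)-g+\int_0^tu'(r)e^{gr}dr
\]
decreases with $g$. Moreover $\avg{e^{-gt}\partial_tF_t}_\rho$ is either $0$ or $-u'(t)\ge0$. By Eq.~(\ref{desc}), $\xi'\ge-\avg{g}_{\delta_t}-\xi\ge-2\xi$, so $\xi$ stays positive. Adding the contributions gives $a(t)\ge\lambda e^{-t}$, and there is no first zero.

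Thus $0<a\le1$. Differentiating the mass of Eq.~(\ref{M}) and using Eq.~(\ref{a}), we also obtain
\begin{equation}
\avg{1}_{M_t}=2[A(t)-\lambda t]/\lb,\qquad\hbox{whence}\quad \lambda t\le A(t)\le t .
\label{clock}
\end{equation}

We can now take the limit $N\to\infty$ on a fixed interval $[0,T]$. Stop the process if some node has received more than $\log N$ ends. Until then each node receives ends at rate at most $3$, so the number $D_i$ received by node $i$ is dominated by a Poisson variable of mean $3T$. Hence the probability of stopping tends to zero, and $N^{-1}\sum_iD_i^2$ has bounded mean.

Each test excludes only $O(\log N)$ nodes. We can thus couple the tested nodes to independent uniform ones, with $O(\log N)$ mismatches on average. Nodes not involved in a mismatch follow independent fitness chains. So the empirical law of $g$ converges weakly to $\pi_t$, uniformly in $t\le T$.

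We shall compute the drifts of several sums over nodes or links, divided by $N$, with test functions Lipschitz in $g$. A test changes such a sum by $O(\log N/N)$, so its martingale part is uniformly $o(1)$ by Doob's inequality. Ignoring the excluded nodes, or replacing the empirical law of $g$ by $\pi_t$, changes a drift by $o(1)$. All these errors vanish in mean.

Let $N\ell_t$ be the number of loose ends, $a^N(t)=1_{\ell_t=0}$ and $A^N=\int_0^ta^N$. The number of links added is $N[A^N+o(1)]$. Give loose ends the state $*$. Let $\Theta_t$ be the conditional law, given the past, of the state of the partner of the next end to be placed. The number of links with two loose ends, divided by $N$, has drift at most $2\ell_t-\lambda\Theta_t(*)$. Therefore
\begin{equation}
\int_0^t\Theta_r(*)\,dr\le\frac2\lambda\int_0^t\ell_r\,dr+o(1).
\label{two}
\end{equation}

Consider first the links. Fix $t$ and $\phi$. Let $w_r(g)$ be the mean of $\phi$ at time $t$, counted as zero after killing, for an end obeying Eq.~(\ref{end}) from $g$ at time $r$. Put $w_r(*)=\avg{w_r}_{\tm_{rr}}$. Then
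\begin{equation}
\partial_rw_r+g[\lb w_r(*)-w_r]=0,\qquad w_r(*)=\avg{(1-g)w_r+\lb g\,w_r(*)}_{\pi_r}.
\label{back}
\end{equation}
The first identity says that $w_r$ has no drift on an attached end. The second says that a test does not change its mean on the end being placed. Define $\tilde w$ likewise from a function $\tilde\phi$, and sum $w_r\otimes\tilde w_r$ over oriented links. The two ends of a link never share a node. Hence the only drift comes from new links and from the time derivative on loose ends, which is $O(\ell_r)$. The empirical measure $M^N_t$ of oriented links with both ends attached thus satisfies
\begin{equation}
\avg{\phi\otimes\tilde\phi}_{M^N_t}=\int_0^t\avg{\phi\otimes\tilde\phi}_{m_{rt}}dA^N(r)+O\Big(\sup_{r\le t}\ell_r\Big)+o(1),
\label{MN}
\end{equation}
with bounds uniform in $t\le T$.

The drift of $\ell_t$ is $a^N-1+\lb u+\lb\avg{g\otimes1}_{M^N_t}$, up to $O(\ell_t+\Theta_t(*))+o(1)$. Compare it with Eq.~(\ref{a}), use Eqs.~(\ref{two}) and (\ref{MN}), and integrate by parts in the birth time. This gives
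\[
\ell_t=A^N(t)-A(t)+R_t,\qquad |R_t|\le C\int_0^t\sup_{v\le r}\big(\ell_v+|A^N(v)-A(v)|\big)dr+o(1).
\]
Now $\ell\ge0$, and $A^N$ grows only when $\ell=0$. Skorokhod's reflection formula then yields $A^N(t)=\sup_{r\le t}[A(r)-R_r]^+$. Since $A$ is increasing, $|A^N-A|$ and $\ell/2$ are both at most $\sup_{r\le t}|R_r|$. By Gronwall's inequality, $\ell\to0$ and $A^N\to A$ uniformly. Equation (\ref{MN}) now gives $M^N_t\to M_t$.

Next, take $\psi$ with $\psi(*)=0$ and sum it over the partners of the loose ends. The normalized sum is $O(\ell)$. Up to terms whose time integral vanishes, its drift is
\[
a^N\avg{\psi}_{\pi_t}+\lb\avg{g\otimes\psi}_{M^N_t}-\avg{\psi}_{\Theta_t}/c(t).
\]
With Eqs.~(\ref{nu}) and (\ref{two}), this shows that $\Theta_t\,dt\to\nu_t\,dt$ weakly.

Finally we turn to the degrees $k_i$. Fix $t$ and $z\in[0,1]$, and put
\begin{align}
\Lambda(g,r,t)&=\int_r^t[(1-g)V(v,t)+a(v)Y(v,t)]\,dv,\nonumber\\
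U_r(g)&=\phi(g)\,e^{-g(t-r)-(1-z)\Lambda(g,r,t)} .\nonumber
\end{align}
Let $Q_i(r)=U_r(g_i)\prod[1-(1-z)W_{rt}]$, where the product is over the partners of the ends held by $i$, and $W_{rt}(*)=Y(r,t)$. The graph is simple, so a test at another node changes at most one factor. By Eq.~(\ref{back}) the existing factors give no net drift. The derivative of $U_r$ cancels the loss by toppling and the expected effect of arrivals. The drift of $N^{-1}\sum_iQ_i$ is therefore
\[
u(r)\avg{U_r}_\rho-\frac{1-z}{N}\sum_iQ_i\Big[(1-g_i)\avg{W_{rt}}_{\Theta_r-\nu_r}+(a^N-a)Y(r,t)\Big]+o(1).
\]
In a time $\epsilon$ about $\epsilon N$ nodes are tested. By the Cauchy--Schwarz inequality for the $D_i$, this affects $O(\sqrt\epsilon N)$ links and nodes. So the coefficients of $\Theta_r-\nu_r$ and $a^N-a$ are bounded and asymptotically equicontinuous in $r$. By the weak convergence just proved, these terms integrate to $o(1)$. We conclude that
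\begin{equation}
\frac1N\sum_i\phi(g_i)z^{k_i}\to\avg{U_0}_\rho+\int_0^tu(r)\avg{U_r}_\rho\,dr .
\label{hydro}
\end{equation}
This is a mixture of Poisson laws of mean $\Lambda(g,r,t)$, where $r$ is the time of the last toppling.

By the same equicontinuity, Eq.~(\ref{hydro}) and $M^N_t\to M_t$ also hold when link $\lfloor nN\rfloor$ is added, with $A(t)=n$. With probability tending to one, any fixed number of subsequent tests hit nodes which the avalanche has not yet modified. These nodes are asymptotically independent samples of the law (\ref{hydro}). The avalanche thus converges to a Galton--Watson tree.

Let us now send $t\to\infty$, assuming $\bar u>0$. By Eq.~(\ref{pi}), $d\pi_t/d\rho$ is at most $1/g$ and tends to $u(\infty)/g$. Hence $u(\infty)=\bar u$ and $\pi_t\to\pi=\bar u\rho/g$ in total variation. This law was found in Ref.~\cite{Polya}. Write $c=c(\infty)$. Let $\mu_t$, $\tm_t$, $W_t$, $X(t)$, $Y(t)$, $J(t)$ be the quantities defined above, for birth time $0$ and with $\pi$ in place of $\pi_t$.

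We need a uniform bound on old links. Equation (\ref{pi}) gives $g\,d\pi_t/d\rho\le u(r_0)+(1+r_0)/(t-r_0)$ for any $r_0<t$. So for any $\epsilon>0$ we have $\pi_t\le(1+\epsilon)\pi$ and $c(t)\pi_t\le(1+\epsilon)c\pi$ beyond some time $t_0$. Expand Eq.~(\ref{end}) in the number $j$ of jumps. For $r\ge t_0$, the $j$th term is at most $(1+\epsilon)^{j+1}$ times its stationary counterpart, which carries the survival factor $(1-\lambda c)^j$. For small $\epsilon$ the series converges, and $J(r,t)$ is bounded by an integrable function of $t-r$. Links born before $t_0$ contribute $o(1)$, since every end is eventually killed.

Consequently $J(t-v,t)\to J(v)$ in $L^1(dv)$. Along any sequence of time shifts tending to infinity, $a$ has a weak-$*$ convergent subsequence. By Eq.~(\ref{a}) it converges pointwise, and its limit solves
\begin{equation}
\bar a(t)+\lb\int_0^\infty J(v)\bar a(t-v)\,dv=1/c
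\label{conv}
\end{equation}
on the whole line. Since $J=-(XY)'/(\lambda c)$, we have $\int_0^\infty J=(1-\bar u)/\lambda$, and $\bar a=\lambda$ is a solution.

To prove uniqueness we show that $J$ decreases. Let $I(t)=\avg{g}_{\mu_t}$. Differentiating Eq.~(\ref{end}) gives
\[
\partial_t\mu_t=e^{-gt}\Big\{\lb\tm_0\Big[I(0)+\int_0^tI'(r)e^{gr}dr\Big]-g\mu_0\Big\}.
\]
The function $g\,d\mu_0/d\tm_0$ is increasing, so this measure is descending as long as $I'$ has been nonpositive. Its mass is $-\lambda cI<0$. By Eq.~(\ref{desc}), $I'$ is negative at $t=0$ and cannot have a first zero. The same holds for $\tm_t$, so $J$ is strictly decreasing. Then $\int_0^\infty J(v)\sin(qv)\,dv>0$ for $q>0$, and $1+\lb\int_0^\infty J(v)e^{iqv}dv$ has no real zero. By Wiener's lemma, the operator in Eq.~(\ref{conv}) is inverted by convolution with a finite measure. Its bounded solution is therefore unique, and $a(t)\to\lambda$.

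The same bounds show that $\nu_t$ converges in total variation, so we may pass to the limit in Eq.~(\ref{hydro}). The result is explicit. The Laplace transform of Eq.~(\ref{end}), combined with $Y'=-\lambda c\avg{g}_{\tm_t}$, determines $Y$. Averaging $\partial_tW_t=g(\lb Y-W_t)$ over $\pi$ gives $X'=Y-X$. With $h(q)=\avg{(1-g)/(q+g)}_\pi$, the transforms are
\begin{equation}
\hat Y(q)=\frac{h(q)}{\lambda+\lb q\,h(q)},\qquad \hat X(q)=\frac{1+\hat Y(q)}{1+q}.
\label{XY}
\end{equation}
Equation (\ref{nu}) gives
\begin{equation}
V(t)=\lambda cX(t)-\lb\int_0^\infty[X'(v)Y(v+t)+Y'(v)X(v+t)]\,dv .
\label{V}
\end{equation}
In terms of the time $\theta$ since the last toppling, the degree distribution is
\begin{equation}
p_k=\bar u\int\rho(dg)\int_0^\infty d\theta\,e^{-g\theta-\Lambda}\frac{\Lambda^k}{k!},\qquad
\Lambda(g,\theta)=\int_0^\theta[(1-g)V+\lambda Y]\,dt .
\label{pk}
\end{equation}
Poisson mixtures over age and type also arise in dynamic networks without avalanches \cite{Britton}.

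For a toppling node, $(g,\theta)$ has the law $\rho(dg)\,ge^{-g\theta}d\theta$. We denote the corresponding average by $\Et$. The stationary form of Eq.~(\ref{node}) gives $\bar u\Et(K+1)=\bar u+\lambda\int_0^\infty J=1$. With probability $\lb$, the number $Z$ of topplings directly caused by a given one is binomial with parameters $K+1$ and $\bar u$. Otherwise $Z=0$. So $Z$ has mean $\lb$ and $S$ has mean $1/\lambda$. The generating function $\chi(z)$ of $S$ is the root in $[0,1]$ of
\begin{equation}
\chi=z\left[\lambda+\lb(1-\varepsilon)\Et e^{-\varepsilon\Lambda}\right],\qquad \varepsilon=\bar u(1-\chi).
\label{chi}
\end{equation}
This is the branching equation of Ref.~\cite{BM}, now supplied with the exact degree distribution. Each $P(S=s)$ depends continuously on the law of $Z$, so {\em i)} is proved.

Ends are killed at rate at most $\lambda c$. As $\lambda\to0$ at fixed $t$, the functions $X$, $Y$, $V$ therefore tend to one, and $\Lambda\to(1-g)\theta$. At fixed $k$ we recover the distribution $p_k=\bar u\avg{f^k}_\rho$ of Ref.~\cite{BM}. This limit is not uniform in $k$, as we shall see.

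From now on we take Eq.~(\ref{pow}), and we look first at the mean degree $2\int_0^ta(r)X(r,t)Y(r,t)\,dr$. For $b>1$, a stationary waiting time between jumps exceeds $v$ with probability $O(v^{1-b})$. A sum of $j+1$ of them does so with probability $O((j+1)^bv^{1-b})$. The expansion in jumps then bounds $X(r,t)$ and $Y(r,t)$ by $C(1+t-r)^{1-b}$ for $r\ge t_0$. For $b>3/2$, dominated convergence shows that $M_t$ tends to a finite measure $M$, of mass
\begin{equation}
\avg{k}=2\lambda\int_0^\infty XY\,dt=\lambda\Big(2\int_0^\infty X^2dt-1\Big).
\end{equation}
By the stationary form of Eq.~(\ref{node}), this is also the mean of $p_k$. For $1<b<3/2$ the same bound gives a mean degree $O(t^{3-2b})$.

For a lower bound, keep only the term with no jumps:
\[
X(r,t),\,Y(r,t)\ \ge\ \omega_r(0)\avg{(1-g)e^{-gt}}_\rho\ \ge\ \frac{r\avg{(1-g)e^{-gt}}_\rho}{\int_0^r\avg{e^{-gv}}_\rho\,dv}.
\]
The last step follows by integrating $\avg{1}_{\pi_v}=1$ over $v\le r$. For $\lambda t/2\le r\le t$ the bound is of order $t^{1-b}$ if $b>1$, of order $1/\log t$ if $b=1$, and of order one if $b<1$. By Eq.~(\ref{clock}), the integral of $a$ over this range is at least $\lambda t/2$. The mean degree is thus at least of order $t^{3-2b}$, $t/\log^2t$ and $t$ in the three cases, and it never exceeds $2t$. At $b=3/2$ it diverges by Fatou's lemma, since $X(v)Y(v)$ is at least of order $1/v$. As $n=A(t)$ is of order $t$, this proves {\em ii)}. The value $3/2$ is the point where a product of two survival probabilities $t^{1-b}$ stops being integrable.

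We come to the tails. For $1<b<2$, $h(q)\simeq\Gamma(b)\Gamma(2-b)q^{b-2}$ as $q\to0$. Since $X$ and $Y$ are monotone, Karamata's Tauberian theorem \cite{Feller} applied to Eq.~(\ref{XY}) gives $X\simeq Y\simeq\Gamma(b)t^{1-b}/\lambda$. Dominated convergence in Eq.~(\ref{V}) gives $V/Y\to\lambda c+\lb[1+c(1-\bar u)]=2-\lambda$. Hence
\begin{equation}
\Lambda(g,\theta)\simeq B\,\theta^{2-b}/\lambda\qquad(\theta\to\infty,\ g\to0).
\label{growth}
\end{equation}
The degree of an old node never saturates, because it keeps collecting links to other long-lived nodes.

Given a large $\theta$, $g$ tends to zero in probability, so the ratio of $K$ to the right side of Eq.~(\ref{growth}) tends to one in probability. Also $\Lambda(g,\theta)\le\Lambda(0,\theta)$, and a Poisson variable of mean below $(1-\epsilon)k$ exceeds $k$ with probability exponentially small in $k$. It follows that $P(K>k)\simeq P(B\theta^{2-b}>\lambda k)$. For a random node, $P(\theta>t)=\avg{e^{-gt}}_\pi\simeq\Gamma(b)t^{1-b}$, which proves Eq.~(\ref{tailK}).

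For a toppling node the tail of $\theta$ is $\avg{e^{-gt}}_\rho\simeq\Gamma(b+1)t^{-b}$. The same argument gives $P(Z>k)\simeq\lb\Gamma(b+1)[\lambda k/(\bar uB)]^{-b/(2-b)}$. We now use a known result \cite{AF}: if the offspring number $Z$ has mean $1-\lambda<1$ and a regularly varying tail, the total progeny satisfies $P(S>s)\simeq\lambda^{-1}P(Z>\lambda s)$. This proves Eq.~(\ref{tailS}).

For $b>2$, Eq.~(\ref{V}) gives $V\le X+\lb Y$. Then $\Lambda\le\hat X(0)+\hat Y(0)=1+2/[\lambda(b-2)]$. So $K$ and $Z$ have all exponential moments, and the subcritical tree has an exponentially bounded size distribution.

To see the correlations for $3/2<b<2$, call a node stable if $g<\epsilon$, with $\epsilon<1/2$. Stable nodes have density $\epsilon^{b-1}$. Counting only links that have not moved since they first settled,
\[
M([0,\epsilon]^2)\ge2\lambda(1-\epsilon)\epsilon^{2b-2}\int_0^\infty e^{-2\epsilon t}dt\ge\frac\lambda2\,\epsilon^{2b-3}.
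\]
The oriented links touching a stable node of degree at most $k$ have density at most $2k\epsilon^{b-1}$. With the choice $\epsilon^{2-b}=\lambda/(8k)$, this is half of the bound above. Links between two nodes of degree above $k$ therefore have a density at least of order $k^{-(2b-3)/(2-b)}$. By Eq.~(\ref{tailK}), this is also the order of $\sum_{j>k}jp_j$, the density of all ends held by such nodes. This completes the proof of {\em iii)}. In an uncorrelated network the ratio of the two densities would be $\sum_{j>k}jp_j/\avg{k}$, which tends to zero.

It remains to take the critical limit $\lambda\to0$. For $1<b<2$ define
\begin{equation}
k_c=[\Gamma(b)\Gamma(2-b)/\lambda]^{1/(b-1)},\qquad s_c=\bar uk_c/\lambda .
\end{equation}
By Eq.~(\ref{XY}), the Laplace transforms of $X(k_cx)$ and $Y(k_cx)$ both tend to $q^{b-2}/(1+q^{b-1})$. The lifetime of an end, divided by $k_c$, thus converges to a variable $\zeta$ with $P(\zeta>x)=E_{b-1}(-x^{b-1})$. This is the Mittag-Leffler law, familiar from the thinning of renewal processes \cite{GK}. The integral term in Eq.~(\ref{V}) is $\lb$ times the probability that two independent lifetimes differ by more than $t$. Hence, with $\zeta'$ an independent copy of $\zeta$,
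\begin{equation}
\frac{\Lambda(g'/k_c,k_cx)}{k_c}\to G(x)\equiv\int_0^xP(|\zeta-\zeta'|>v)\,dv .
\label{G}
\end{equation}
The left side is at most $2x$. One has $G(x)\simeq x$ for small $x$ and $G(x)\simeq2x^{2-b}/\Gamma(3-b)$ for large $x$. Substituting $g=g'/k_c$ and $\theta=k_cx$ in Eq.~(\ref{pk}), and using Poisson concentration as before, we get
\begin{equation}
k_c^{\,b-1}P(K>k_cy)\to\Gamma(b)\,[G^{-1}(y)]^{1-b}.
\label{cross}
\end{equation}
This interpolates between the tail exponents $b-1$ and $(b-1)/(2-b)$.

For the avalanches, set $z=e^{-y/s_c}$ and $\eta=\lambda s_c(1-\chi)$. Equation (\ref{chi}) becomes
\begin{equation}
s_c(e^{y/s_c}-1)=\frac{\eta+\lb s_cD(\varepsilon)}{1-\eta/(\lambda s_c)},\qquad \varepsilon=\frac{\bar u\eta}{\lambda s_c},
\label{eta}
\end{equation}
where
\[
D(\varepsilon)=\Et[e^{-\varepsilon\Lambda}-1+\varepsilon\Lambda]+\varepsilon\Et[1-e^{-\varepsilon\Lambda}].
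\]
For $b<2$ we have $\varepsilon=\eta/k_c$. The second term of $D$ is at most $\varepsilon^2/\bar u=o(1/s_c)$. In the first we use Eq.~(\ref{G}) and dominated convergence. Since $k_c^b/s_c=b\Gamma(b+1)\Gamma(-b)$, the right side of Eq.~(\ref{eta}) tends, at fixed $\eta$, to
\begin{equation}
\Psi(\eta)=\eta+\frac1{\Gamma(-b)}\int_0^\infty\big[e^{-\eta G(x)}-1+\eta G(x)\big]\frac{dx}{x^{b+1}} .
\label{Psi}
\end{equation}
For $b>2$ we have $\Lambda\le2\theta$ and $\Et\theta^2<\infty$, so $D(\varepsilon)/\varepsilon^2\to\avg{(1-g)/g^2}_\rho$. Taking $s_c=(b-1)/[b(b-2)\lambda^2]$ then gives the mean field form $\Psi(\eta)=\eta+\eta^2$.

In both cases the right side of Eq.~(\ref{eta}) increases with $\eta$, so $\eta\to\Psi^{-1}(y)$. Now $\eta/y$ is the Laplace transform of the monotone function $\lambda s_cP(S>s_cx)$. Also $\Psi(\eta)\simeq\eta^\beta$ for large $\eta$; for $b<2$ this follows by rescaling $x$ in Eq.~(\ref{Psi}). Hence $\Psi^{-1}(y)/y\to0$ as $y\to\infty$, and no mass escapes to $x=0$. The continuity theorem \cite{Feller} gives convergence to the function $\Phi$ defined by
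\begin{equation}
\int_0^\infty e^{-yx}\Phi(x)\,dx=\Psi^{-1}(y)/y .
\end{equation}
Karamata's theorem yields $\Phi(x)\simeq x^{-1/\beta}/\Gamma(1-1/\beta)$ for $x\to0$, which establishes Eq.~(\ref{exps}).

Neglecting the effect of dissipation on the degrees amounts to putting $G(x)=x$. This gives $\Psi=\eta+\eta^b$, the scaling equation of Ref.~\cite{BM} up to normalization. It has the right exponents (\ref{exps}) but the wrong tail. Indeed, let $j\ge b/(2-b)$ be an integer. If $\int x^{j-1}\Phi\,dx$ were finite, $\Psi^{-1}$ would have $j$ continuous derivatives up to the origin. So would $\Psi$, because $\Psi'(0)=1$. But $|\Psi^{(j)}(0^+)|$ is proportional to $\int_0^\infty G^jx^{-b-1}dx$, which diverges. This completes the proof of {\em iv)}.

To conclude, following the two ends of each link gives the stationary state of the network at any dissipation. For $b>2$ it confirms the known critical behavior. For $1<b<2$ the most stable nodes shelter each other's links, so that degrees and avalanches keep power law tails even far from the critical point. Some questions remain open. Our limit covers of order $N$ link additions, whereas the collapse to the complete graph reported in Ref.~\cite{BM} needs at least of order $N^2$. We therefore neither prove nor refute the finite size threshold proposed there. Nor have we treated the tails and scaling at $b=2$, or the variant in which the toppling probability is a function of the degree.

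\end{document}
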